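\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\Pol}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dimH}{dim_{H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\title[Approximation by $\lambda$-expansions for every $\lambda$]{Diophantine approximation by $\boldsymbol{\lambda}$-expansions for every $\boldsymbol{\lambda}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

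\begin{abstract}
Let $W_\lambda(\alpha)$ be the set of points which lie within $2^{-\alpha n}$ of a sum $\sum_{i=1}^n\omega_i\lambda^i$, $\omega_i\in\{0,1\}$, for infinitely many $n$. Persson and Reeve proved that for almost every $\lambda\in(\frac12,1)$ this set has large intersections in dimension $1/\alpha$. We prove that for \emph{every} $\lambda\in(\frac12,1)$, and all $\alpha$ beyond a finite threshold, it has Hausdorff dimension exactly $\tau(\lambda)/\alpha$ and has large intersections in that dimension. Here $2^{\tau(\lambda)}$ is the growth rate of the number of distinct sums. For every transcendental or rational $\lambda$ the dimension is $1/\alpha$ once $\alpha\geq A(1-\lambda)^{-4}$, where $A$ is an absolute constant. Below the threshold we improve the general lower bound of Persson and Reeve for every $\lambda$ for which it is not already the true dimension.
\end{abstract}

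\maketitle

\section{Introduction}

By a theorem of Jarn\'ik \cite{jarnik} and Besicovitch \cite{besicovitch}, the numbers which lie within $q^{-\alpha}$ of infinitely many fractions $p/q$ form a set of Hausdorff dimension $2/\alpha$ when $\alpha\geq2$. Falconer \cite{falconer} showed that this dimension survives countable intersections of similar copies of the set. He introduced the classes $\G^s$ to describe such behaviour. If the fractions are replaced by binary sums of length $n$ and the error by $2^{-\alpha n}$, then one obtains a set in $\G^{1/\alpha}$, because the $2^n$ binary sums are equally spaced.

Persson and Reeve \cite{pr1} asked what remains true when $\frac12$ is replaced by a number $\lambda\in(\frac12,1)$. Write $I_\lambda=[0,\lambda/(1-\lambda)]$ and
\[
F_{\lambda,n}=\Bigl\{\,\sum_{i=1}^n\omega_i\lambda^i:\omega\in\{0,1\}^n\Bigr\}.
\]
For $\alpha>1$ the set in question is
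\[
W_\lambda(\alpha)=\{\,x\in I_\lambda:\operatorname{dist}(x,F_{\lambda,n})<2^{-\alpha n}\text{ for infinitely many }n\,\}.
\]
They proved that $W_\lambda(\alpha)$ has large intersections in the greatest possible dimension, $1/\alpha$, for all $\lambda\in(\frac12,\frac23)$ outside a set of Hausdorff dimension at most $1/\alpha$. They also found a dense set of algebraic $\lambda$ for which the dimension is smaller. For arbitrary $\lambda$ they obtained the lower bound $-\log\lambda/(\alpha\log2)$, which is attained at the multinacci numbers. In \cite{pr2} they extended the first result to almost every $\lambda\in(\frac12,1)$. Baker went on to prove theorems of Khintchine type, for reciprocals of Garsia numbers \cite{baker1} and for typical parameters \cite{baker2,baker3}. None of these results determines the dimension for a given transcendental $\lambda$.

The problem is related to the study of Bernoulli convolutions, the limiting distributions of the sums in $F_{\lambda,n}$. Following work of Hochman \cite{hochman} and of Breuillard and Varj\'u \cite{bv}, Varj\'u \cite{varju} proved that these measures have dimension one for all transcendental $\lambda$. See \cite{kk,openai} for recent extensions to all self-similar measures on the line. Such theorems describe $F_{\lambda,n}$ at the scale $\lambda^n$, while $W_\lambda(\alpha)$ depends on the much finer scale $2^{-\alpha n}$. For algebraic $\lambda$, Garsia \cite{garsia} showed that distinct sums are exponentially separated. To our knowledge it is open whether this holds for every transcendental $\lambda$, even along a subsequence.

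We shall prove a counting version of exponential separation which holds for every transcendental $\lambda$ and loses nothing in the exponent. It leads to the exact dimension of $W_\lambda(\alpha)$ for every $\lambda\in(\frac12,1)$ and all sufficiently large $\alpha$. In particular, once $\alpha$ exceeds an absolute constant, the exceptional set of Persson and Reeve is countable. For the remaining $\alpha$ we obtain a better lower bound, but not the exact value.

\section{Notation and Statement of Results}

A $G_\delta$ subset of $\R$ belongs to $\G^s$ if every countable intersection of similar copies of it has Hausdorff dimension at least $s$. We use the local form of this notion from \cite{pr1}.

\begin{defn}
Let $I$ be an interval of length $|I|$. A set $E\subseteq I$ belongs to $\G^s(I)$ if $E+|I|\Z\in\G^s$.
\end{defn}

The sequence $\#F_{\lambda,n}$ is submultiplicative, so we may put
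\[
\tau(\lambda)=\lim_{n\to\infty}\frac{\log_2\#F_{\lambda,n}}{n}=\inf_n\frac{\log_2\#F_{\lambda,n}}{n},
\qquad \tau_0(\lambda)=\log_2\frac1\lambda .
\]
Since $I_\lambda=F_{\lambda,n}+\lambda^nI_\lambda$, we have $\tau_0(\lambda)\leq\tau(\lambda)\leq1$.

The Mahler measure of $Q=a\prod(x-z_i)$ is $M(Q)=|a|\prod\max(1,|z_i|)$. We let $M(\lambda)$ be the Mahler measure of the minimal polynomial of $\lambda$ over $\Z$, with $M(\lambda)=\infty$ if $\lambda$ is transcendental. Let $\Ex$ be the countable set of roots of non-zero polynomials with coefficients in $\{0,\pm1,\pm2\}$. It contains no transcendental number and no rational number from $(\frac12,1)$. With an absolute constant $A$, fixed in Section~\ref{sec:lower}, we define
\[
\alpha_\lambda=\begin{cases}\min\{\log_2M(\lambda),\,A(1-\lambda)^{-4}\}&\text{if }\lambda\notin\Ex,\\ \log_2M(\lambda)&\text{if }\lambda\in\Ex.\end{cases}
\]
This number is finite for every $\lambda$.

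\begin{theorem}\label{thm:main}
Let $\lambda\in(\frac12,1)$ and $\alpha>1$, and write $\tau=\tau(\lambda)$, $\tau_0=\tau_0(\lambda)$.
\begin{enumerate}
\item If $\alpha\geq\alpha_\lambda$, then $W_\lambda(\alpha)\in\G^{\tau/\alpha}(I_\lambda)$ and $\dimH W_\lambda(\alpha)=\tau/\alpha$.
\item If $\alpha\geq\alpha_\lambda$, then $\dimH W_\lambda(\alpha)=1/\alpha$ if and only if $\lambda$ is not a root of a non-zero polynomial with coefficients in $\{0,\pm1\}$.
\item If $\alpha<\alpha_\lambda$, then $W_\lambda(\alpha)\in\G^s(I_\lambda)$ for
\[
s=\frac1\alpha\Bigl(\tau_0+(\tau-\tau_0)\frac{\alpha-\tau_0}{\alpha_\lambda-\tau_0}\Bigr).
\]
\item Whatever the value of $\alpha$, we have $\dimH W_\lambda(\alpha)=\tau_0/\alpha$ if and only if $\tau=\tau_0$. This happens for only countably many $\lambda$.
\end{enumerate}
\end{theorem}

On the parameter interval of \cite{pr1} we get an absolute threshold.

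\begin{corollary}
If $\alpha\geq81A$, then $W_\lambda(\alpha)\in\G^{1/\alpha}(I_\lambda)$ for every $\lambda\in(\frac12,\frac23)\setminus\Ex$.
\end{corollary}

The main work lies in estimating the proximity numbers
\[
P_n(\lambda,\rho)=\#\Bigl\{(\omega,\kappa)\in(\{0,1\}^n)^2:\Bigl|\sum_{i=1}^n(\omega_i-\kappa_i)\lambda^i\Bigr|\leq\rho\Bigr\}.
\]
The diagonal alone contributes $2^n$ pairs. The next theorem says that, along a subsequence, this trivial lower bound has the correct exponent at one fixed exponential scale.

\begin{theorem}\label{thm:prox}
There is an absolute constant $A_1\geq1$ such that for every $\lambda\in(\frac12,1)\setminus\Ex$,
\[
\liminf_{n\to\infty}\frac1n\log P_n\bigl(\lambda,e^{-A_1(1-\lambda)^{-3}n}\bigr)=\log2 .
\]
\end{theorem}

\begin{remark}
We expect Theorem~\ref{thm:main}~(1) to hold for all $\alpha>1$. The theorem gives this when $M(\lambda)\leq2$, but we have not been able to prove it in general. The threshold $\log_2M(\lambda)$ comes easily from Garsia's estimate. The substance of the theorem is the other threshold, which does not depend on the arithmetic of $\lambda\notin\Ex$.
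\end{remark}

In Section~\ref{sec:small} we show that, for infinitely many $n$, few polynomials of degree less than $n$ are very small at $\lambda$. That count contains a small exponential error, which we remove in Section~\ref{sec:prox} to prove Theorem~\ref{thm:prox}. Section~\ref{sec:lower} contains the large intersection statements, and Section~\ref{sec:upper} completes the proof of Theorem~\ref{thm:main}.

From now on $\lambda\in(\frac12,1)$ is fixed and $\eps=1-\lambda$. Constants implied by $O(\cdot)$ are absolute, while $o(\cdot)$ terms may depend on all fixed parameters.

\section{Polynomials which are small at $\lambda$}\label{sec:small}

The plan of this section is that of Gelfond's transcendence criterion \cite{gelfond}: polynomials which are small at $\lambda$ on neighbouring scales must share a factor. Common factors and their Mahler measures also play a central part in \cite{bv,varju}. The usual estimates for resultants lose a factor $n^{O(n)}$, which we cannot afford, so we work with covolumes of lattices.

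Let $\Pol_n$ be the group of integer polynomials of degree less than $n$. We write $\|w\|$ for the Euclidean norm of the coefficients of $w$, which is also its $L^2$ norm on the unit circle. For $r\in\R$ we put
\[
\|w\|_r^2=\|w\|^2+e^{2r}w(\lambda)^2 .
\]
For a finitely generated subgroup $K$ of $\Z[x]$, let $\vol(K)$ and $\vol_r(K)$ be its covolumes in its real span with respect to these two norms. The trivial group has covolume one. If $a(K)$ is the norm of the functional $w\mapsto w(\lambda)$ on the span of $K$, with respect to $\|\cdot\|$, then
\begin{equation}\label{eq:volr}
\vol_r(K)=\vol(K)\sqrt{1+e^{2r}a(K)^2}\geq\vol(K)\geq1 .
\end{equation}
We shall use the standard inequality (see \cite{grayson})
\begin{equation}\label{eq:submod}
\vol_r(K+K')\vol_r(K\cap K')\leq\vol_r(K)\vol_r(K').
\end{equation}

For a non-zero $Q\in\Z[x]$ let $D_m(Q)=\vol(Q\Pol_m)$. The ratio $D_{m+1}(Q)/D_m(Q)$ is the least value of $\|Qf\|$ over monic real polynomials $f$ of degree $m$, and $\|Qf\|\geq M(Qf)\geq M(Q)\geq1$. Hence $D_m(Q)$ is non-decreasing in $m$, and
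\begin{equation}\label{eq:mahler}
D_m(Q)\geq M(Q)^m .
\end{equation}
Call a root $z$ of $Q$ \emph{near} if $|z-\lambda|<\eps/2$. Counting roots with multiplicity, we put
\[
v(Q)=\sum_{z\text{ near}}\log\frac1{|z-\lambda|},\qquad c=\log\frac{20}{\eps}.
\]

\begin{lemma}\label{lem:eval}
Suppose that $Q\in\Z[x]$ has degree $d$ and $Q(\lambda)\neq0$. Then for all $m\geq1$ and $r\in\R$,
\[
\bigl|\log\vol_r(Q\Pol_m)-\log D_m(Q)-\max\{r-v(Q),0\}\bigr|\leq c(m+d).
\]
\end{lemma}

\begin{proof}
Let $a=a(Q\Pol_m)$. Bounding $\|Q\|$ by the maximum of $|Q|$ on the unit circle gives
\[
a\geq\frac{|Q(\lambda)|}{\|Q\|}\geq\prod_{Q(z)=0}\frac{|\lambda-z|}{1+|z|}\geq(\eps/6)^de^{-v(Q)}.
\]
Here we used that $1+|z|\leq2$ for near roots, and $1+|z|\leq2+|\lambda-z|\leq6|\lambda-z|/\eps$ for the others.

Now let $w$ be in the span of $Q\Pol_m$. Divide $w$ by $(x-z)/(1-\bar zx)$ for each near root $z$ of $Q$. The result is a polynomial of norm $\|w\|$, so its modulus at $\lambda$ is at most $\|w\|/\eps$. Each of the factors has modulus at most $|\lambda-z|/\eps$ at $\lambda$. Therefore $a\leq\eps^{-d-1}e^{-v(Q)}$.

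Thus $|\log a+v(Q)|\leq(m+d)\log(6/\eps)$. The lemma follows from \eqref{eq:volr}, since $0\leq\log\sqrt{1+e^{2t}}-\max\{t,0\}\leq1$ for all real $t$.
\end{proof}

\begin{lemma}\label{lem:gcd}
Let $Q,Q'\in\Pol_n$ be primitive polynomials which do not vanish at $\lambda$, and let $G$ be their greatest common divisor in $\Z[x]$. Then
\[
\min\{v(Q),v(Q')\}\leq v(G)+\log D_{2n}(Q)+\log D_{2n}(Q')+6cn .
\]
\end{lemma}

\begin{proof}
Let $K_Q$, $K_{Q'}$ and $K_G$ be the groups of multiples of these polynomials in $\Pol_{2n}$. As $\deg Q+\deg Q'<2n$, B\'ezout's identity shows that $K_Q+K_{Q'}$ has finite index in $K_G$. By \eqref{eq:volr} and \eqref{eq:submod},
\[
\vol_r(K_G)\leq\vol_r(K_Q+K_{Q'})\leq\vol_r(K_Q)\vol_r(K_{Q'}).
\]
Take $r=\min\{v(Q),v(Q')\}$ and apply Lemma~\ref{lem:eval} to each of the three groups.
\end{proof}

We shall apply Lemma~\ref{lem:gcd} with $Q$ a high power of another polynomial. For this we need the following estimate.

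\begin{lemma}\label{lem:power}
Let $Q\in\Z[x]$ be non-zero of degree $d\leq m$, and let $h$ be a power of two. Then
\[
\log D_m(Q^h)\leq h^2\bigl(\log D_m(Q)+2m\bigr).
\]
\end{lemma}

\begin{proof}
For points $u_1,\dots,u_m$ on the unit circle put $\Delta(u)=\prod_{i<j}|u_i-u_j|$, and let
\[
S_m(Q)=m^{-m/2}\max_u\Delta(u)\prod_{i=1}^m|Q(u_i)|.
\]
The quantity being maximised is the modulus of $\det(u_i^{j-1}Q(u_i))_{i,j\leq m}$. By Andr\'eief's identity its mean square over $u$ is $m!\,D_m(Q)^2$. Since $m!\geq(m/e)^m$, for a polynomial of any degree we have
\begin{equation}\label{eq:DS}
D_m(Q)\leq e^{m/2}S_m(Q).
\end{equation}
The same matrix is the product of the $m\times(m+d)$ matrix $(u_i^{k})_{0\leq k<m+d}$ and the coefficient matrix of $Q,xQ,\dots,x^{m-1}Q$. By the Cauchy--Binet formula and the inequalities of Cauchy--Schwarz and Hadamard, its determinant has modulus at most $(m+d)^{m/2}D_m(Q)$. Hence
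\begin{equation}\label{eq:SD}
S_m(Q)\leq e^{d/2}D_m(Q).
\end{equation}

Next take a configuration $u$ of $2m$ distinct points, and label them $a_1,b_1,\dots,a_m,b_m$ in cyclic order. For $i<j$, Ptolemy's theorem gives
\[
|a_i-b_j|\,|a_j-b_i|\leq|a_i-a_j|\,|b_i-b_j|.
\]
Also $\sum_i|a_i-b_i|\leq2\pi$, so $\prod_i|a_i-b_i|\leq(2\pi/m)^m$. It follows that
\[
\Delta(u)=\Delta(a)\Delta(b)\prod_{i,j}|a_i-b_j|\leq(2\pi/m)^m\Delta(a)^2\Delta(b)^2 .
\]
Multiplying by $(2m)^{-m}\prod_i|Q(a_i)Q(b_i)|^2$, we obtain
\[
S_{2m}(Q^2)\leq\pi^mS_m(Q)^4 .
\]
By iteration, $\log S_{hm}(Q^h)\leq h^2(\log S_m(Q)+\frac m2\log\pi)$. Now combine this with \eqref{eq:DS}, \eqref{eq:SD} and $D_m(Q^h)\leq D_{hm}(Q^h)$.
\end{proof}

The next lemma turns an arbitrary subgroup of small covolume into a group of multiples of one polynomial.

\begin{lemma}\label{lem:ideal}
Let $T\geq1$, and suppose that $\vol_r(K)<e^{T\rank K}$ for some subgroup $K$ of $\Pol_n$. Then there is a primitive $Q\in\Pol_n$ such that $\vol_r(Q\Pol_m)\leq e^{Tm}$ for all $m\geq2n$.
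\end{lemma}

\begin{proof}
Put $\Phi_r(K)=\log\vol_r(K)-T\rank K$. A lattice has only finitely many subgroups of covolume below a given bound, so we may assume that $K$ minimises $\Phi_r$ among the subgroups of $\Pol_n$. Then $K\neq0$.

If $K'\subseteq K$, then $a(K')\leq a(K)$, and \eqref{eq:volr} shows that $\Phi_t(K)-\Phi_t(K')$ is non-decreasing in $t$. So $\Phi_t(K)\leq\Phi_t(K')$ for all $t\leq r$. Since $\|x^jw\|_r=\|w\|_{r+j\log\lambda}$, we deduce that for each $j\geq0$ the group $x^jK$ minimises $\Phi_r$ among its own subgroups. By \eqref{eq:submod}, every finitely generated subgroup $H$ of $\Z[x]$ satisfies
\[
\Phi_r(H+x^jK)\leq\Phi_r(H)+\Phi_r(x^jK)-\Phi_r(H\cap x^jK)\leq\Phi_r(H).
\]
Consequently $K_N=K+xK+\dots+x^NK$ has $\Phi_r(K_N)\leq0$ for all $N$.

Let $Q$ be the greatest common divisor of the elements of $K$ in $\Q[x]$, normalised to be a primitive integer polynomial. Let $V$ be the rational span of $Q^{-1}K$. Choose $f\in V$ of the largest possible degree $e<n$. Since $V$ is not a finite union of proper subspaces, some $g\in V$ is coprime to $f$. For $N\geq n$, every rational polynomial of degree at most $N+e$ can be written as $af+bg$ with $\deg b<e$, and then $\deg a\leq N$. Together with Gauss's lemma, this shows that $K_N$ is a subgroup of finite index in $Q\Pol_{N+e+1}$. Hence $\Phi_r(Q\Pol_m)\leq0$ for all $m\geq n+e+1$.
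\end{proof}

\begin{prop}\label{prop:stable}
Let $T\geq1$ and suppose that $M(\lambda)>e^T$. There is a number $C=O(T^3\eps^{-2})$ such that, for infinitely many $n$, every subgroup $K$ of $\Pol_n$ satisfies $\vol_{Cn}(K)\geq e^{T\rank K}$.
\end{prop}

\begin{proof}
Let $J=2T/\eps$, and let $h$ be the power of two with $2J\leq h<4J$. Put
\[
C_1=h^2(2T+4)+2T+6c,\qquad C=9C_1 .
\]
Assume that the conclusion fails for all $n\geq n_0$. For these $n$, Lemma~\ref{lem:ideal} gives a primitive $Q_n\in\Pol_n$ with
\begin{equation}\label{eq:Qn}
D_m(Q_n)\leq\vol_{Cn}(Q_n\Pol_m)\leq e^{Tm}\qquad(m\geq2n).
\end{equation}
By \eqref{eq:mahler} we have $M(Q_n)\leq e^T$, and so $Q_n(\lambda)\neq0$. The lowest non-zero coefficient of $Q_n$ is an integer, so the moduli of the non-zero roots of $Q_n$ in the unit disc have product at least $e^{-T}$. A near root has $0<|z|<e^{-\eps/2}$. Hence $Q_n$ has at most $J$ near roots. Moreover, Lemma~\ref{lem:eval} with $m=2n$ gives
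\[
v(Q_n)\geq Cn-2Tn-3cn\geq Cn/2 .
\]

Let $v_0=v(Q_{n_0})$ and $n=\lceil2hv_0/C\rceil$, so that $hn_0\leq n\leq4hv_0/C$. The polynomials $Q_{n_0}^h$ and $Q_n$ both belong to $\Pol_n$, and both have $v\geq hv_0$. Their greatest common divisor $G$ has at most $J$ near roots. Each of these is a root of $Q_{n_0}$, and so contributes at most $v_0$ to $v(G)$. Thus $v(G)\leq Jv_0\leq hv_0/2$. Lemmas~\ref{lem:gcd} and~\ref{lem:power}, with \eqref{eq:Qn}, now give
\[
\frac{hv_0}{2}\leq h^2(2Tn+4n)+2Tn+6cn=C_1n\leq\frac49hv_0 .
\]
This is impossible, since $0<v_0<\infty$.
\end{proof}

To pass from covolumes to numbers of points we use the reverse Minkowski theory of Regev and Stephens-Davidowitz. A Euclidean lattice is \emph{stable} if it has covolume one and all of its subgroups have covolume at least one. They prove in \cite[Section~6]{rs} that a stable lattice of rank $k$ has covering radius $O(L_k\sqrt k)$, where $L_k$ is the largest isotropic constant of a symmetric convex body of dimension at most $k$. Klartag and Lehec \cite{kl} proved that $L_k=O(1)$. So the covering radius is $O(\sqrt k)$. We record a routine consequence.

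\begin{lemma}\label{lem:rm}
There is an absolute constant $c_0$ with the following property. If all subgroups of a Euclidean lattice $\Gamma$ of rank $k$ have covolume at least one, then $\sum_{y\in\Gamma}e^{-t|y|^2}\leq e^{c_0k/t}$ for all $t>0$.
\end{lemma}

\begin{proof}
The successive quotients in the canonical filtration of $\Gamma$ are stable lattices dilated by factors at least one. The Gaussian sum over $\Gamma$ is at most the product of the sums over these quotients, and the dual of a stable lattice is stable. For these standard facts see \cite[Section~2]{rs}. We may therefore assume that $\Gamma$ and its dual $\Gamma^*$ are stable.

The Voronoi cell $U$ of $\Gamma^*$ is symmetric, has volume one, and lies in a ball of radius $O(\sqrt k)$. With $s^2=\pi/t$, the symmetry of $U$ gives
\[
1=s^k\sum_{y\in\Gamma^*}\int_Ue^{-\pi s^2|x+y|^2}dx\geq e^{-O(s^2k)}\,s^k\sum_{y\in\Gamma^*}e^{-\pi s^2|y|^2}.
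\]
By Poisson summation the right-hand side is $e^{-O(k/t)}\sum_{y\in\Gamma}e^{-t|y|^2}$.
\end{proof}

\begin{corollary}\label{cor:count}
Let $0<\delta\leq\frac12$. There are $T=O(\log(1/\delta))$ and $C=O(T^3\eps^{-2})$, with $T\geq1$ and $C\geq2$, such that if $M(\lambda)>e^T$, then for infinitely many $n$,
\begin{equation}\label{eq:gauss}
\sum_{w\in\Pol_{2n}}\exp\bigl(-\delta\|w\|_{Cn}^2\bigr)\leq e^{\delta n}.
\end{equation}
\end{corollary}

\begin{proof}
Take the least $T\geq1$ with $e^{2T}\geq2c_0/\delta^2$, and let $C$ be three times the constant in Proposition~\ref{prop:stable}. If $N\geq2$ is one of the integers given by that proposition and $n=\lfloor N/2\rfloor$, then all subgroups of $\Pol_{2n}$ have covolume at least one for the norm $e^{-T}\|\cdot\|_{Cn}$. Apply Lemma~\ref{lem:rm} with $t=\delta e^{2T}$.
\end{proof}

\section{Proof of Theorem \ref{thm:prox}}\label{sec:prox}

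Corollary~\ref{cor:count} bounds $P_n$ only up to a factor $e^{O(\delta n)}$, and its constant $C$ tends to infinity as $\delta\to0$. We have to remove this factor while keeping $\delta$ fixed. A polynomial with $k$ non-zero coefficients comes from only $2^{n-k}$ pairs $(\omega,\kappa)$, so the difficulty is caused by polynomials with few non-zero coefficients. We split such a polynomial into a part which is sparse in every block and a remainder, and count the two parts by different methods.

We first recall Garsia's estimate \cite{garsia}. Suppose that $\lambda$ is algebraic of degree $d$, and that $w\in\Z[x]$ has degree at most $n$ and coefficients of modulus at most $2$. If $w(\lambda)\neq0$, then
\begin{equation}\label{eq:garsia}
|w(\lambda)|\geq(2n+2)^{-d}M(\lambda)^{-n},
\end{equation}
because the resultant of $w$ and the minimal polynomial of $\lambda$ is a non-zero integer.

We also need a result of Shmerkin which requires no separation hypothesis. Let $0<\beta<1$, and let $X_0,X_1,\dots$ be independent and uniformly distributed on a set of $b\geq2$ real numbers. Let $\mu$ be the law of $\sum_{i\geq0}X_i\beta^i$, and $\mu_k$ the law of $\sum_{i<k}X_i\beta^i$. Write $\Sigma_j(\nu,q)=\sum_I\nu(I)^q$, where $I$ runs over the dyadic intervals of length $2^{-j}$. The $L^q$ spectrum
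\[
\phi(q)=\liminf_{j\to\infty}\frac{-\log_2\Sigma_j(\mu,q)}{j}\qquad(q>1)
\]
is concave, and $\phi(q)\leq(q-1)\log b/\log(1/\beta)$. Let $j(k)$ be the least integer with $2^{-j(k)}\leq\beta^k$.

\begin{lemma}[Shmerkin {\cite[Proposition~5.2]{shmerkin}}]\label{lem:shm}
If $\phi$ is differentiable at $q>1$ and $\phi(q)<q-1$, then for every integer $R\geq1$,
\[
\lim_{k\to\infty}\frac1k\log\Sigma_{Rj(k)}(\mu_k,q)=\phi(q)\log\beta .
\]
\end{lemma}

Put $u=(\eps/6)^2$. Given $m$, a \emph{block} is a set of integers $\{im,\dots,im+m-1\}$ with $i\geq0$. A polynomial is \emph{$m$-sparse} if its coefficients lie in $\{0,\pm1\}$ and at most $um$ of them are non-zero in each block. The passage from $L^q$ norms to fibres in the next proof is also taken from \cite{shmerkin}.

\begin{lemma}\label{lem:sparse}
Suppose that $\lambda\notin\Ex$, and fix $m\geq1/u$. Uniformly over intervals $I$ of length $\lambda^n$, the number of $m$-sparse $w\in\Pol_n$ with $w(\lambda)\in I$ is at most $e^{o(n)}$.
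\end{lemma}

\begin{proof}
Let $b$ be the number of $m$-sparse elements of $\Pol_m$. Since $u\log(1/u)\leq\sqrt u$,
\[
3\leq b\leq u^{-um}(1+2u)^m\leq e^{3\sqrt u\,m}=e^{\eps m/2}\leq\lambda^{-m/2}.
\]
As $\lambda\notin\Ex$, distinct $m$-sparse polynomials take distinct values at $\lambda$. We apply Lemma~\ref{lem:shm} to these $b$ values, with $\beta=\lambda^m$. Then $\mu_k$ is uniformly distributed on the values of the $b^k$ $m$-sparse elements of $\Pol_{mk}$, and $\phi(q)\leq(q-1)/2$. Fix a point $q>1$ at which $\phi$ is differentiable.

We claim that for every $0<\delta\leq\frac12$ there are $R$ and infinitely many $k$ such that no interval of length $\beta^{Rk}$ contains more than $e^{12\delta mk}$ atoms of $\mu_k$. If $\lambda$ is algebraic, this follows from \eqref{eq:garsia}. If $\lambda$ is transcendental, take $C$ and $n\geq m$ from Corollary~\ref{cor:count}. Put $k=\lfloor n/m\rfloor$, so that $n\leq2mk$, and take $R\geq2C/\log(1/\lambda)$. If two $m$-sparse elements of $\Pol_{mk}$ have values in one such interval, then their difference $w$ satisfies $\|w\|_{Cn}^2\leq4n+1\leq5n$. By \eqref{eq:gauss} there are at most $e^{6\delta n}$ such $w$. This proves the claim.

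For these $k$ we have $\Sigma_{Rj(k)}(\mu_k,q)\leq(e^{12\delta mk}b^{-k})^{q-1}$. The limit in Lemma~\ref{lem:shm} does not depend on $R$, so letting $\delta\to0$ gives $\phi(q)\log\beta\leq-(q-1)\log b$. Now let $N_k$ be the largest number of atoms of $\mu_k$ in a dyadic interval of length $2^{-j(k)}$. Lemma~\ref{lem:shm} with $R=1$ yields
\[
(N_kb^{-k})^q\leq\Sigma_{j(k)}(\mu_k,q)\leq b^{-(q-1)k}e^{o(k)},
\]
that is, $N_k\leq b^{k/q}e^{o(k)}$. By concavity $q$ can be taken arbitrarily large, so $N_k\leq e^{o(k)}$. Finally take $k=\lceil n/m\rceil$, and cover $I$ by a bounded number of these dyadic intervals.
\end{proof}

We now fix
\begin{equation}\label{eq:param}
p=(u/12)^2,\qquad\delta=p/24,
\end{equation}
and let $T$ and $C$ be given by Corollary~\ref{cor:count} for this $\delta$. Then $T=O(\log(1/\eps))$ and $C=O(\eps^{-3})$. Let $\mathcal R_{n,k}$ be the set of $w\in\Pol_n$ which have coefficients in $\{0,\pm1\}$, exactly $k$ of them non-zero, and which satisfy $|w(\lambda)|\leq e^{-Cn}$. For a set $B$ of exponents, $w|_B$ denotes the sum of the terms of $w$ with exponent in $B$.

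The next lemma replaces an error of order $\delta n$ by one which is proportional to $k$. The idea is to apply \eqref{eq:gauss} to a sum of about $pn/k$ random shifts of elements of $\mathcal R_{n,k}$.

\begin{lemma}\label{lem:shift}
Suppose that \eqref{eq:gauss} holds for $n$. Let $k\geq1$, and let $B$ be a set of at most $k/u$ exponents. Then
\[
\#\{\,w|_B:w\in\mathcal R_{n,k}\,\}\leq e^{k/2}.
\]
\end{lemma}

\begin{proof}
Every $w\in\mathcal R_{n,k}$ has $\|w\|_{Cn}^2\leq k+1\leq2n$. So \eqref{eq:gauss} gives $\#\mathcal R_{n,k}\leq e^{3\delta n}$, which is enough when $k>pn$. Assume that $k\leq pn$ and that $\mathcal R_{n,k}$ is not empty. Put $N=\lfloor pn/k\rfloor\geq pn/(2k)$.

We write $H$ for Shannon entropy and $I$ for mutual information. By Jensen's inequality, a random element $X$ of a countable set satisfies
\begin{equation}\label{eq:gibbs}
H(X)\leq\E f(X)+\log\sum_xe^{-f(x)}
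\end{equation}
for every function $f\geq0$.

Choose $\mathcal A\subseteq\mathcal R_{n,k}$ containing exactly one polynomial for each restriction $w|_B$ that occurs. For $1\leq i\leq N$ choose $w_i\in\mathcal A$, $s_i\in\{0,\dots,n-1\}$ and $\sigma_i\in\{\pm1\}$, all uniformly and independently. Let $\Theta=(s_i,\sigma_i)_{i\leq N}$ and
\[
Y=\sum_{i=1}^N\sigma_ix^{s_i}w_i\in\Pol_{2n}.
\]
The random signs remove the cross terms, so $\E\|Y\|_{Cn}^2\leq N(k+1)\leq2n$. From \eqref{eq:gibbs} and \eqref{eq:gauss} we get $H(Y)\leq3\delta n$. Since the $w_i$ are independent of each other and of $\Theta$,
\begin{equation}\label{eq:info}
3\delta n\geq I(w_1,\dots,w_N;Y\mid\Theta)\geq N\bigl(\log\#\mathcal A-H(w_1\mid Y,\Theta)\bigr).
\end{equation}

For $j\in B$, let $\xi_j$ be the coefficient of $x^{s_1+j}$ in $\sum_{i\geq2}\sigma_ix^{s_i}w_i$. Together, $Y$, $\Theta$ and $(\xi_j)_{j\in B}$ determine $w_1|_B$, and hence $w_1$. Averaging over $s_2,\dots,s_N$ shows that $\E|\xi_j|\leq Nk/n\leq p$. So \eqref{eq:gibbs}, with $f(\xi)=|\xi|\log(1/p)$, gives
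\[
H(\xi_j)\leq p\log\frac1p+\log\frac{1+p}{1-p}\leq3\sqrt p=\frac u4 .
\]
Therefore $H(w_1\mid Y,\Theta)\leq\sum_{j\in B}H(\xi_j)\leq k/4$. Inserting this in \eqref{eq:info} and using \eqref{eq:param},
\[
\log\#\mathcal A\leq\frac{3\delta n}{N}+\frac k4\leq\frac{6\delta k}{p}+\frac k4=\frac k2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prox}]
If $M(\lambda)\leq e^T$, then \eqref{eq:garsia} and $\lambda\notin\Ex$ give $P_n(\lambda,e^{-(T+1)n})=2^n$ for all large $n$. This suffices, since $T+1=O(\eps^{-3})$.

Suppose that $M(\lambda)>e^T$, and let $n$ run through the infinite set on which \eqref{eq:gauss} holds. Fix $m\geq1/u$. For $w\in\mathcal R_{n,k}$ with $k\geq1$, let $B$ be the union of the blocks in which $w$ has more than $um$ non-zero coefficients. Then $\#B\leq k/u$, and there are at most $2^{n/m+1}$ possibilities for $B$. Given $B$, there are at most $e^{k/2}$ possibilities for $w|_B$, by Lemma~\ref{lem:shift}. Given $w|_B$, the polynomial $w-w|_B$ is $m$-sparse, and its value at $\lambda$ lies in a prescribed interval of length $2e^{-Cn}\leq\lambda^n$. By Lemma~\ref{lem:sparse},
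\[
\#\mathcal R_{n,k}\leq2^{n/m}e^{k/2+o(n)}
\]
uniformly in $k$. This bound is trivial for $k=0$.

If a pair $(\omega,\kappa)$ is counted by $P_n(\lambda,e^{-(C+1)n})$, then $\sum_i(\omega_i-\kappa_i)x^{i-1}$ lies in some $\mathcal R_{n,k}$. Each element of $\mathcal R_{n,k}$ arises from $2^{n-k}$ pairs. Since $e^{1/2}<2$,
\[
P_n(\lambda,e^{-(C+1)n})\leq\sum_{k=0}^n2^{n-k}\,\#\mathcal R_{n,k}\leq2^{n+n/m+o(n)}.
\]
Neither $C$ nor the set of $n$ depends on $m$, so we may let $m\to\infty$. As $C+1=O(\eps^{-3})$ and $P_n\geq2^n$, the theorem follows.
\end{proof}

\section{Mass distributions and lower bounds}\label{sec:lower}

We take $A=4A_1$, and write $\tau=\tau(\lambda)$ and $\tau_0=\tau_0(\lambda)$.

\begin{lemma}\label{lem:frost}
Let $\alpha_0>1$ and $\alpha_0\geq\alpha_\lambda$. For infinitely many $n$ there is a probability measure $\nu_n$ on $F_{\lambda,n}$ such that
\[
\nu_n(J)\leq2^{o(n)}|J|^{\tau/\alpha_0}
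\]
uniformly over intervals $J$ with $|J|\geq2^{-\alpha_0n}$.
\end{lemma}

\begin{proof}
We may assume that $|J|\leq1$. Suppose first that $\alpha_0\geq\log_2M(\lambda)$, so that $\lambda$ is algebraic. Let $\nu_n$ be uniform on $F_{\lambda,n}$, and put $k=\lfloor\alpha_0^{-1}\log_2(1/|J|)\rfloor\leq n$. Then $|J|\leq M(\lambda)^{-k}$. By \eqref{eq:garsia}, each translate of $J$ contains at most $2^{o(n)}$ points of $F_{\lambda,k}$. Since $F_{\lambda,n}=F_{\lambda,k}+\lambda^kF_{\lambda,n-k}$,
\[
\nu_n(J)\leq2^{o(n)}\frac{\#F_{\lambda,n-k}}{\#F_{\lambda,n}}\leq2^{o(n)-\tau k}\leq2^{o(n)}|J|^{\tau/\alpha_0}.
\]

Otherwise $\lambda\notin\Ex$, $\tau=1$ and $\alpha_0\geq A\eps^{-4}$. Put $C'=A_1\eps^{-3}$. By Theorem~\ref{thm:prox}, $P_n=P_n(\lambda,e^{-C'n})$ is $2^{n+o(n)}$ along a sequence of $n$. At least half of the words $\omega$ are the first member of at most $2^{1-n}P_n$ of the pairs counted by $P_n$. Let $\nu_n$ be uniform on the sums given by these words. If $2^{-\alpha_0n}\leq|J|\leq e^{-C'n}$, then
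\[
\nu_n(J)\leq2^{2-2n}P_n=2^{-n+o(n)}\leq2^{o(n)}|J|^{1/\alpha_0}.
\]

Now let $|J|>e^{-C'n}$. Let $q$ be the least integer with $\lambda^q\leq\frac13$. Then $\lambda^q>\frac16$ and $q\leq2/\eps$, so $\alpha_0\geq\max\{2C'q,3\}$. Let $k$ be the largest integer in $[0,n/q]$ with $\lambda^{qk}>2|J|$, or $k=0$ if there is none. For $k\geq1$ the $2^k$ sums $\sum_{i\leq k}\omega_{qi}\lambda^{qi}$ are at least $\lambda^{qk}/2>|J|$ apart. Fixing the other digits, we see that $\nu_n(J)\leq2\cdot2^{-k}$. By the choice of $k$, either $k+1>n/q$ or $\lambda^{q(k+1)}\leq2|J|$. In the first case $2^{-k}\leq2e^{-n/(2q)}\leq2|J|^{1/\alpha_0}$. In the second case $6^{-k}\leq12|J|$, and so $2^{-k}\leq3|J|^{1/3}\leq3|J|^{1/\alpha_0}$.
\end{proof}

We use the following criterion of Falconer \cite{falconer}; see also \cite[Lemma~1]{pr2}. Let $\mathcal M^t_\infty(E)$ be the infimum of $\sum|J_i|^t$ over covers of $E$ by dyadic intervals $J_i$. Suppose that $E_1,E_2,\dots$ are open sets, and that for each $0<t<s$ there is $c_t>0$ with
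\begin{equation}\label{eq:falc}
\liminf_{i\to\infty}\mathcal M^t_\infty(E_i\cap U)\geq c_t|U|^t
\end{equation}
for all dyadic intervals $U$. Then $\limsup E_i$ belongs to $\G^s$, and hence so does every $G_\delta$ set containing it.

To verify \eqref{eq:falc} we place small copies of $\nu_n$ at evenly spread points of $F_{\lambda,j}$. Varying the ratio $j/n$ gives parts (1) and (3) of Theorem~\ref{thm:main} together.

\begin{prop}\label{prop:lower}
Let $\alpha_0\geq\alpha_\lambda$ and $1<\alpha\leq\alpha_0$. Then $W_\lambda(\alpha)\in\G^s(I_\lambda)$ for
\[
s=\frac1\alpha\Bigl(\tau_0+(\tau-\tau_0)\frac{\alpha-\tau_0}{\alpha_0-\tau_0}\Bigr).
\]
\end{prop}

\begin{proof}
Put $\gamma_0=(\alpha_0-\alpha)/(\alpha-\tau_0)\geq0$, so that $s=(\gamma_0\tau_0+\tau)/(\alpha(1+\gamma_0))$. Fix $\gamma>\gamma_0$, and let
\[
0<t<s_\gamma=\frac{\gamma\tau_0+\tau}{\alpha(1+\gamma)}.
\]
Note that $s_\gamma<1$. Let $n$ run through the sequence in Lemma~\ref{lem:frost}, and put $j=\lfloor\gamma n\rfloor$. Since $\gamma>\gamma_0$, for large $n$ the three scales
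\[
r_1=\lambda^j,\qquad r_2=\lambda^j2^{-\alpha_0n},\qquad r_3=2^{-\alpha(n+j)}
\]
satisfy $r_1\geq r_2\geq r_3$. Let $\ell=|I_\lambda|>1$, and consider the open sets
\[
E_n=F_{\lambda,n+j}+\ell\Z+(0,r_3).
\]
Their upper limit is contained in the $G_\delta$ set $W_\lambda(\alpha)+\ell\Z$.

Choose a maximal $\ell r_1$-separated subset $X$ of $F_{\lambda,j}+\ell\Z$. Every real number is within $2\ell r_1$ of $X$. For $x\in X$, let $\mu_x$ be the law of $x+r_1y+z$, where $y$ has law $\nu_n$ and $z$ is independent of $y$ and uniform on $(0,r_3)$. This measure is carried by $E_n\cap[x,x+\ell r_1]$. Put $\mu=r_1\sum_{x\in X}\mu_x$.

An interval $J$ meets at most $|J|/r_1+2$ of the intervals $[x,x+\ell r_1]$. So Lemma~\ref{lem:frost} gives
\[
\mu(J)\leq\begin{cases}
3|J|&\text{if }|J|\geq r_1,\\
2^{o(n)}r_1(|J|/r_1)^{\tau/\alpha_0}&\text{if }r_2\leq|J|\leq r_1,\\
2^{o(n)}r_12^{-\tau n}\min\{1,|J|/r_3\}&\text{if }|J|\leq r_2 .
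\end{cases}
\]
After division by $|J|^t$, the bounds in the last two lines attain their maximum at $|J|=r_1$ or at $|J|=r_3$. Both $r_1^{1-t}$ and $r_12^{-\tau n}r_3^{-t}$ tend to zero exponentially in $n$, the latter because $t<s_\gamma$. Hence $\mu(J)\leq o(1)|J|^t$ uniformly for $|J|\leq r_1$.

Fix a dyadic interval $U$. For large $n$ we now have $\mu(J)\leq3|U|^{1-t}|J|^t$ for all intervals $J\subseteq U$. We also have $\mu(U)\geq|U|/(5\ell)$, because $X$ is $2\ell r_1$-dense. Therefore
\[
\mathcal M^t_\infty(E_n\cap U)\geq\frac{|U|^t}{15\ell}.
\]
By \eqref{eq:falc}, $W_\lambda(\alpha)\in\G^{s_\gamma}(I_\lambda)$. Letting $\gamma\to\gamma_0$ completes the proof.
\end{proof}

\section{Coverings and upper bounds}\label{sec:upper}

The upper bound that we need is already in \cite{pr1}.

\begin{lemma}[Persson, Reeve]\label{lem:upper}
We have $\dimH W_\lambda(\alpha)\leq\tau(\lambda)/\alpha$.
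\end{lemma}

\begin{proof}
For every $N$, the intervals of radius $2^{-\alpha n}$ centred at the points of $F_{\lambda,n}$, with $n\geq N$, cover $W_\lambda(\alpha)$. The series $\sum_n\#F_{\lambda,n}2^{-\alpha ns}$ converges when $s>\tau(\lambda)/\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:lower} with $\alpha_0=\alpha$, together with Lemma~\ref{lem:upper}, gives (1). The same proposition with $\alpha_0=\alpha_\lambda$ gives (3).

Since $\tau=\inf_n\frac1n\log_2\#F_{\lambda,n}$, we have $\tau<1$ exactly when two words of the same length have the same sum. This means that $\lambda$ is a root of a non-zero polynomial with coefficients in $\{0,\pm1\}$. So (2) follows from (1).

If $\tau>\tau_0$, then (1) or (3) gives $\dimH W_\lambda(\alpha)>\tau_0/\alpha$, because $\alpha>\tau_0$. If $\tau=\tau_0$, then these lower bounds meet the upper bound of Lemma~\ref{lem:upper}. In that case $\tau<1$, so $\lambda$ is algebraic. This proves (4).
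\end{proof}

\end{document}
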